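\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ind}{\mathrm{I}}

\begin{document}

\title{Tverberg partitions into any number of independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $(r-1)(d+1)+1$ points in $\R^d$ and a graph on them, we look for a partition into $r$ independent sets whose convex hulls meet. We prove that one exists for every $r$ if the maximum degree is at most $r/(7d+5)$. So in each dimension the admissible degree is linear in~$r$. Earlier bounds depended on the largest prime power dividing~$r$, which can be logarithmic in~$r$. As a corollary we obtain a colored Tverberg theorem for all $r$ with color classes of linear size and no additional points. We also show that Hell's theorem on Tverberg partitions constrained by stars fails for point sets of high dimension whenever $r$ is not a prime power.
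\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ on a set $V$ of $(r-1)(d+1)+1$ vertices, call $G$ an \emph{$(r,d)$-Tverberg graph} if, however the vertices are placed at points $a_v\in\R^d$, the set $V$ can be partitioned into $r$ independent sets whose convex hulls have a common point. Tverberg's theorem~\cite{tverberg} says that the graph without edges is a Tverberg graph.

For prime powers $r$, equivariant topology provides many more examples, and these work for continuous maps from the simplex as well as affine ones. Vu\v ci\'c and \v Zivaljevi\'c~\cite{vz} treated matchings for odd primes. Hell~\cite{hell} treated disjoint unions of paths, cycles, small cliques, and stars with at most $r-2$ leaves. Blagojevi\'c, Matschke, and Ziegler~\cite{bmz} treated disjoint cliques of size $r-1$ for $r$ prime. Engstr\"om~\cite{engstrom} proved that every graph of maximum degree $\Delta$ is a Tverberg graph for prime powers $r>\Delta(\Delta+1)$, and conjectured that a bound linear in $\Delta$ is enough. Engstr\"om and Nor\'en~\cite{en} obtained a linear bound for large $d$ and $\Delta$ at the cost of additional points.

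For all other $r$ the continuous statement is false in high dimensions, even without edges~\cite{ozaydin,mw,gromov,bfz}, and much less is known about point sets. The best results are due to M.~Blagojevi\'c and P.~Blagojevi\'c~\cite{bb1,bb2}. They are expressed through the largest prime power $b(r)$ that divides~$r$, and they cover, among others, matchings, forests with $2\Delta\le b(r)$, and all graphs with $\Delta(\Delta+1)<b(r)$. For $r=\operatorname{lcm}(1,\dots,n)$ we have $b(r)=O(\log r)$.

Here we prove a linear bound for every number of parts.

\begin{theorem}
\label{thm:main}
Let $d,\Delta\ge1$ and $r\ge(7d+5)\Delta$ be integers. Then every graph on $(r-1)(d+1)+1$ vertices with maximum degree at most $\Delta$ is an $(r,d)$-Tverberg graph.
\end{theorem}

A graph containing $K_{r+1}$ is not a Tverberg graph, so this determines the order of the largest admissible degree in every fixed dimension. We do not know whether the factor $7d+5$ can be replaced by an absolute constant for all~$r$.

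We deduce Theorem~\ref{thm:main} from a criterion on the topology of colorings. For lists of colors $L=(L_v)_{v\in V}$, let $X(G,L)$ be the simplicial complex of partial proper colorings from these lists. Its vertices are the pairs $(v,c)$ with $c\in L_v$. A set of pairs is a face if no $v$ occurs twice and no two adjacent vertices receive the same color.

\begin{theorem}
\label{thm:criterion}
Let $r=sq+t$, where $q$ is a prime power, $s\ge1$, and $t\ge0$. Divide $r$ colors into $s$ blocks of size $q$ and $t$ extra colors. Let $G$ be a graph on $(r-1)(d+1)+1$ vertices. Suppose that, for every integer $k\ge1$, the complex $X(G,L)$ is $(k-2)$-connected in each of the following cases:
\begin{compactenum}[\rm(i)]
\item every list is a union of blocks, and $k$ of the lists are nonempty;
\item every list consists of extra colors, and $\sum_v|L_v|\ge k\cdot sq/d$.
\end{compactenum}
Then for every placement of the vertices in $\R^d$ there are $r$ pairwise disjoint independent sets whose convex hulls have a common point.
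\end{theorem}

For $t=0$ case (ii) never occurs, and we are in the setting of~\cite{bb1,bb2}. We take from there the idea of letting a group of order $q$ act within each block and using convexity in the directions that the group fixes. The new point is that $q$ need not divide~$r$, so it can be chosen to suit~$\Delta$. The extra colors are controlled by an argument in the style of Aharoni and Haxell's proof of Hall's theorem for hypergraphs~\cite{ah}. The criterion has further consequences:

\begin{compactenum}[(1)]
\item Maximum degree $b(r)/4$ is admissible in every dimension.
\item For fixed $d\ge2$ and $r\to\infty$, maximum degree $(1-o(1))\frac{r}{2d}$ is admissible.
\item For fixed $d\ge2$ and $r\to\infty$, any $(r-1)(d+1)+1$ colored points in $\R^d$ with color classes of size at most $(1-o(1))\frac rd$ have a Tverberg partition into $r$ rainbow sets.
\end{compactenum}

One might now expect every theorem on Tverberg graphs for prime powers to hold for point sets and all~$r$. Already Hell's theorem on stars does not.

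\begin{theorem}
\label{thm:negative}
Suppose $r$ is not a prime power, and let $1\le k\le r-2$. For all sufficiently large $d$, some disjoint union of copies of $K_{k,r-1-k}$ and isolated vertices, with $(r-1)(d+1)+1$ vertices in total, is not an $(r,d)$-Tverberg graph.
\end{theorem}

Section~\ref{sec:prel} fixes notation and recalls the tools. In Section~\ref{sec:conn} we bound the connectivity of $X(G,L)$ and treat prime powers as a first example. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:main}. Section~\ref{sec:cons} derives Theorem~\ref{thm:main} and items (1)--(3), and Section~\ref{sec:neg} proves Theorem~\ref{thm:negative}. Section~\ref{sec:rem} states what remains open.

\section{Preliminaries}
\label{sec:prel}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. See Bj\"orner~\cite{bjorner} for background.

\medskip
\noindent\textbf{Connectivity.}
For a finite simplicial complex $K$, let $\eta(K)$ be the largest $k\le\infty$ such that $K$ is $(k-2)$-connected. Thus $\eta(K)\ge1$ if $K$ has a vertex, and $\eta(K)=0$ otherwise. We describe points of $K$ by their barycentric coordinates.

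\medskip
\noindent\textbf{Independence complexes.}
Let $\Ind(H)$ be the complex of independent sets of a graph~$H$. For an edge $e$, the graph $H-e$ is obtained by deleting the edge, and $H\setminus N[e]$ by deleting both of its ends together with all their neighbors. We use Meshulam's inequality~\cite{meshulam}
\begin{equation}
\label{eq:meshulam}
\eta(\Ind(H))\ \ge\ \min\bigl\{\eta(\Ind(H-e)),\ \eta(\Ind(H\setminus N[e]))+1\bigr\}.
\end{equation}
It is stated there for homology, but it holds for homotopy too. Indeed, $\Ind(H-e)$ arises from $\Ind(H)$ by attaching a cone along the suspension of $\Ind(H\setminus N[e])$. If this suspension is $(k-2)$-connected, the attachment does not change the homotopy groups in degrees at most $k-2$.

\medskip
\noindent\textbf{Carriers.}
The following standard lemma is proved by extending over one orbit of cells at a time, in order of dimension.

\begin{lemma}
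\label{lem:carrier}
Let a finite group $\Gamma$, possibly trivial, act on a finite regular cell complex $Z$, freely on its cells, and simplicially on a complex~$X$. Suppose each cell $\sigma$ is assigned a subcomplex $X_\sigma\subseteq X$ such that $X_\sigma\subseteq X_\tau$ for $\sigma\subseteq\tau$, $X_{\gamma\sigma}=\gamma X_\sigma$ for $\gamma\in\Gamma$, and $\eta(X_\sigma)\ge\dim\sigma+1$. Then some equivariant map $Z\to X$ sends each cell $\sigma$ into the $(\dim\sigma)$-skeleton of~$X_\sigma$.
\end{lemma}

\noindent\textbf{Euler classes.}
From now on $q$ is a power of a prime $p$, and $\Gamma$ is the additive group of~$\F_q$. Let $U$ be a real representation of $\Gamma$ with no nonzero fixed vector. Denote by $E_U$ the join of $\dim U+1$ copies of the discrete set~$\Gamma$. It is a $(\dim U-1)$-connected complex of dimension $\dim U$, and $\Gamma$ acts freely on its simplices.

The mod $p$ Euler class of the bundle $E_U\times_\Gamma U\to E_U/\Gamma$ is nonzero. Indeed, the Euler class of $U$ is a product of nonzero elements of the polynomial part of $H^*(B\Gamma;\F_p)$, and restriction to $E_U/\Gamma$ is injective in degree $\dim U$. This is the computation behind the topological Tverberg theorem for prime powers~\cite{ozaydin,volovikov}.

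\section{Partial colorings and the case of a prime power}
\label{sec:conn}

Throughout this section $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$. We have $X(G,L)=\Ind(H)$, where $H$ is the graph on the pairs $(v,c)$ with \emph{vertical} edges $(v,c)(v,c')$ and \emph{horizontal} edges $(u,c)(v,c)$ for $uv\in E(G)$. We say that $(v,c)$ lies \emph{over}~$v$.

\begin{lemma}
\label{lem:long}
If at least $k$ of the lists have size at least $4\Delta$, then $\eta(X(G,L))\ge k$.
\end{lemma}

\begin{proof}
Let $H'$ be any subgraph of $H$, and let $A\subseteq V$. Write $\ell_v$ for the number of vertices of $H'$ over $v$, and $\deg_A(v)$ for the number of neighbors of $v$ in $G$ that lie in~$A$. Set
\[
\varphi(H',A)=|A|-\frac1{2\Delta}\sum_{v\in A}\bigl(2\Delta+2\deg_A(v)-\ell_v\bigr)_+.
\]
We claim that $\eta(\Ind(H'))\ge\varphi(H',A)$. The lemma follows by taking $H'=H$ and letting $A$ consist of the vertices with long lists.

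We use induction on the number of edges of~$H'$. If $H'$ has no vertices, then $\varphi\le0$. If it has vertices but no edges, then $\Ind(H')$ is contractible. Otherwise choose an edge $e$ of $H'$, vertical if possible. Deleting $e$ does not change~$\varphi$. By~\eqref{eq:meshulam} it suffices to find $A'$ with $\varphi(H'\setminus N[e],A')\ge\varphi(H',A)-1$.

Suppose $e$ is vertical and lies over~$v$. Besides vertices over $v$, we remove at most two vertices over each neighbor of~$v$. If $v\in A$, take $A'=A\setminus\{v\}$. For each neighbor $u\in A$ of $v$, the term $2\deg_A(u)$ drops by two, so no summand increases. If $v\notin A$, take $A'=A$. Then the sum increases by at most~$2\Delta$.

Suppose $e$ is horizontal. Then $H'$ has no vertical edges, so we remove at most $2\Delta$ vertices, and again $A'=A$ works.
\end{proof}

\begin{lemma}
\label{lem:short}
Suppose all lists have size at most~$t$. Then $\eta(X(G,L))\ge\sum_v|L_v|/(2\Delta+t)$. If $G$ is a disjoint union of cliques of size at most $\ell$, then also $\eta(X(G,L))\ge\sum_v|L_v|/(\ell+2t)$.
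\end{lemma}

\begin{proof}
Suppose every subgraph $H'$ of $H$ that has an edge has an edge $e$ with $|N[e]|\le w$ in~$H'$. Then~\eqref{eq:meshulam} and induction give $\eta(\Ind(H))\ge|V(H)|/w$. Choosing $e$ vertical if possible, we may take $w=2\Delta+t$. For disjoint cliques, choosing $e$ horizontal if possible, we may take $w=\ell+2t$.
\end{proof}

Lemma~\ref{lem:long} alone handles prime powers, by Engstr\"om's criterion~\cite[Theorem~2.2]{engstrom}, and gives his conjecture with constant~$4$. We recall the argument because the next section extends it.

\begin{theorem}
\label{thm:pp}
Let $q\ge4\Delta$ be a prime power, and let $G$ have $(q-1)(d+1)+1$ vertices. For every continuous map $f$ from the simplex on $V$ to $\R^d$, there are $q$ pairwise disjoint independent sets that span faces whose images have a common point.
\end{theorem}

\begin{proof}
Give every vertex the list $\Gamma$, and let $U=\{x\in(\R^{d+1})^\Gamma:\sum_\gamma x_\gamma=0\}$, so that $\dim U=|V|-1$. Lemmas~\ref{lem:long} and~\ref{lem:carrier} give an equivariant map $E_U\to X(G,L)$.

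A point of $X(G,L)$ consists of nonnegative vectors $\lambda^\gamma\in\R^V$ with disjoint independent supports and total mass one. Let $F$ be the positively homogeneous extension of $(f,1)$ to the nonnegative orthant, and project $(F(\lambda^\gamma))_\gamma$ orthogonally to~$U$. The resulting equivariant map $E_U\to U$ has a zero, since the Euler class is nonzero. There all $F(\lambda^\gamma)$ agree, so the supports of the $\lambda^\gamma$ are the required sets.
\end{proof}

\section{Proof of the main criterion}
\label{sec:main}

If there are several blocks or some extra colors, the target of the test map contains vectors fixed by $\Gamma$, and its Euler class vanishes. We treat the fixed directions by a fixed point argument. The next lemma, a standard cup product computation, allows the two arguments to run simultaneously.

\begin{lemma}
\label{lem:fixed}
Let $Q\subseteq\R^n$ be nonempty, compact, and convex, with trivial $\Gamma$-action. Let $\Phi\colon Q\times E_U\to\R^n$ be continuous and invariant, and let $\Psi\colon Q\times E_U\to U$ be continuous and equivariant. Then there is a point $(y,e)$ such that $\Psi(y,e)=0$ and $y$ maximizes $\langle\Phi(y,e),\cdot\rangle$ over~$Q$.
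\end{lemma}

\begin{proof}
Let $\rho\colon\R^n\to Q$ be the nearest point map, and let $B$ be a ball with $Q$ in its interior. Extend $\Phi$ and $\Psi$ to $B\times E_U$ by composing with $\rho$, and put $T(y,e)=\rho(y+\Phi(y,e))$. The equation $T(y,e)=y$ says that $y$ lies in $Q$ and maximizes $\langle\Phi(y,e),\cdot\rangle$ there.

Suppose the lemma fails, and write $\bar E=E_U/\Gamma$. Then $M=B\times\bar E$ is covered by the open sets $O_1=\{T(y,e)\ne y\}$ and $O_2=\{\Psi\ne0\}$, and $O_1$ contains $\partial B\times\bar E$. We use cohomology with coefficients in~$\F_p$.

Let $\alpha\in H^n(M,O_1)$ be the pullback of a generator of $H^n(\R^n,\R^n\setminus0)$ under $y-T(y,e)$. Moving $T$ linearly to a constant in $Q$ creates no zero on $\partial B\times\bar E$. So $\alpha$ restricts to $o\times1$ on $(B,\partial B)\times\bar E$, where $o$ generates $H^n(B,\partial B)$.

Let $\epsilon\ne0$ be the Euler class on~$\bar E$. Over $O_2$ the map $\Psi$ is a nowhere vanishing section, so $1\times\epsilon$ lifts to a class $\beta\in H^*(M,O_2)$. The product $\alpha\smile\beta$ lies in $H^*(M,O_1\cup O_2)=0$. But it restricts to $o\times\epsilon$, which is nonzero by the K\"unneth formula. This is a contradiction.
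\end{proof}

We first choose the extra color classes, independently of $E_U$, so that little connectivity is needed for them. We then choose the other classes so that they avoid the vertices already in use.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $D=d+1$, $m=sq$, and $N=(r-1)D$, so that $|V|=N+1$. Identify the colors in the blocks with $[s]\times\Gamma$ and the extra colors with~$[t]$. After scaling, $|a_v|\le1$ for all~$v$. Write $\hat a_v=(a_v,1)\in\R^D$.

For a unit vector $\omega\in\R^d$, let $\nu(\omega)$ be the $m$th largest of the numbers $\langle\omega,a_v\rangle$. Set
\[
A(\omega)=\{v:\langle\omega,a_v\rangle\ge\nu(\omega)\},\qquad
C=\{z\in\R^d:\langle\omega,z\rangle\le\nu(\omega)\text{ for all }\omega\}.
\]
Then $|A(\omega)|\ge m$, and $C$ is a closed convex subset of the unit ball. A point in the convex hulls of $m$ disjoint sets of vertices lies in~$C$. In particular, $C\ne\emptyset$ by Tverberg's theorem.

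Fix $\delta>0$. We will find a solution up to an error that tends to zero with~$\delta$.

\medskip
\noindent\emph{Step 1: the extra colors.}
If $t=0$, skip this step, let $J$ be a point, and let $w=0\in\R^V$. Otherwise let
\[
J=\Bigl\{(\theta,u)\in\R^t\times(\R^d)^t:\ \sum_c\theta_c=1,\ |u_c|\le\theta_c\text{ for all }c\Bigr\}.
\]
This compact convex set is the join of $t$ unit balls $B^d$, where the point in the $c$th ball is $u_c/\theta_c$. Triangulate $B^d$ so that the simplices in $\partial B^d$ have diameter at most~$\delta$. Give $J$ the join triangulation.

To a simplex $\tau=\tau_1*\dots*\tau_t$ of $J$ assign lists $L^\tau$ as follows. If $\tau_c$ is empty, color $c$ is in no list. If $\emptyset\ne\tau_c\subseteq\partial B^d$, it is in the list of $v$ exactly when $v\in A(\omega)$ for some vertex $\omega$ of~$\tau_c$. Otherwise it is in every list. These lists grow with~$\tau$.

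Let $|\tau_c|$ denote the number of vertices of~$\tau_c$. In the second case, $|\tau_c|\le d$ and $c$ is in at least $m$ lists. In the third case, $|\tau_c|\le D$ and $c$ is in $N+1\ge mD$ lists. Hence $\sum_v|L^\tau_v|\ge(\dim\tau+1)m/d$, and (ii) gives $\eta(X(G,L^\tau))\ge\dim\tau+1$.

Lemma~\ref{lem:carrier} now yields a continuous map $f$ from $J$ to the complex of partial colorings with the extra colors. Its barycentric coordinates $f_{v,c}=f_{v,c}(\theta,u)$ satisfy:
\begin{compactenum}[(F1)]
\item at most $tD$ of them are nonzero;
\item if $f_{v,c}>0$, then $\theta_c>0$;
\item if $f_{v,c}>0$ and $u_c=\theta_c\omega$ with $|\omega|=1$, then $\langle\omega,z-a_v\rangle\le2\delta$ for all $z\in C$.
\end{compactenum}
Here (F1) holds because $\dim J=tD-1$. For (F3), note that $v\in A(\omega')$ for some $\omega'$ with $|\omega-\omega'|\le\delta$, that $\langle\omega',z-a_v\rangle\le0$, and that $|z-a_v|\le2$.

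With $\kappa=1/(2tD)$, define
\[
\bar f_{v,c}=(f_{v,c}-\kappa)_+,\qquad
w_v=\min\Bigl\{1,\ \kappa^{-1}\sum_cf_{v,c}\Bigr\}.
\]
By (F1), at each point of $J$ some $\bar f_{v,c}$ is positive. Moreover, $\bar f_{v,c}>0$ implies $w_v=1$.

\medskip
\noindent\emph{Step 2: the colors in the blocks.}
The map $w$ takes values in the cubical complex
\[
Z=\{w\in[0,1]^V:\ \text{at most $tD$ coordinates of $w$ are nonzero}\}.
\]
For a cube $\zeta$ of $Z$, let $O(\zeta)$ be the set of coordinates that are identically $1$ on~$\zeta$. Then $\dim\zeta+|O(\zeta)|\le tD$. Further let
\begin{align*}
Y&=\Bigl\{y\in(\R^D)^s:\ \sum_iy_i=0,\ |y|\le1\Bigr\},\\
U&=\Bigl\{x\in(\R^D)^{[s]\times\Gamma}:\ \sum_\gamma x_{i,\gamma}=0\text{ for all }i\Bigr\}.
\end{align*}
The representation $U$ has no nonzero fixed vector, and
\[
\dim Y+\dim U=(s-1)D+s(q-1)D=(m-1)D.
\]
Triangulate the ball $Y$ so that the simplices in the sphere $S=\{y\in Y:|y|=1\}$ have diameter at most~$\delta$. For $s=1$ the ball is a point and $S$ is empty.

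To a cell $\zeta\times\sigma\times\xi$ of $Z\times Y\times E_U$ assign lists as follows. Vertices in $O(\zeta)$ get the empty list. If $\sigma\not\subseteq S$, every other vertex gets all blocks. If $\sigma\subseteq S$, a vertex $v\notin O(\zeta)$ gets the blocks $\{i\}\times\Gamma$ for which $\langle y_i,\hat a_v\rangle\ge0$ at some vertex $y$ of~$\sigma$. There is at least one such block, since $\sum_iy_i=0$.

These lists are $\Gamma$-invariant and grow with the cell. By (i), their complex satisfies $\eta\ge N+1-|O(\zeta)|$. The dimension of the cell is at most
\[
tD-|O(\zeta)|+(m-1)D=N-|O(\zeta)|.
\]
So Lemma~\ref{lem:carrier} gives an equivariant map $h$ from $Z\times Y\times E_U$ to the complex of partial colorings with colors in $[s]\times\Gamma$. Its coordinates $h_{v,i,\gamma}=h_{v,i,\gamma}(w,y,e)$ satisfy:
\begin{compactenum}[(H1)]
\item if $w_v=1$, then $h_{v,i,\gamma}=0$ for all $i$ and $\gamma$;
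\item if $|y|=1$ and $h_{v,i,\gamma}>0$, then $\langle y_i,\hat a_v\rangle\ge-2\delta$.
\end{compactenum}

\medskip
\noindent\emph{Step 3: an approximate solution.}
Substituting $w=w(\theta,u)$, we regard $\bar f$ and $h$ as functions on $J\times Y\times E_U$. At every point, the $r$ sets
\[
V_{i,\gamma}=\{v:h_{v,i,\gamma}>0\},\qquad V_c=\{v:\bar f_{v,c}>0\}
\]
are independent, and by (H1) they are pairwise disjoint. Define
\[
x_{i,\gamma}=\sum_vh_{v,i,\gamma}\hat a_v,\qquad
x_i=\sum_\gamma x_{i,\gamma},\qquad
(z,1)=\sum_ix_i,
\]
and let $z'$ be the point of $C$ nearest to~$z$. Put
\[
R_i=\tfrac1s(z,1)-x_i,\qquad
\mu_c=\sum_v\bar f_{v,c},\qquad
P_c=\sum_v\bar f_{v,c}\,(z'-a_v).
\]
These three quantities are $\Gamma$-invariant. Apply Lemma~\ref{lem:fixed} with $Q=J\times Y$,
\[
\Phi=\bigl((-3\mu_c)_c,\ (P_c)_c,\ (R_i)_i\bigr),\qquad
\Psi=\bigl(x_{i,\gamma}-\tfrac1qx_i\bigr)_{i,\gamma}.
\]
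We obtain a point at which $\Psi=0$, the vector $y$ maximizes $\langle R,\cdot\rangle$ over $Y$, and $(\theta,u)$ maximizes $\sum_c(\langle P_c,u_c\rangle-3\mu_c\theta_c)$ over $J$, with the coefficients $P_c,\mu_c$ held fixed.

Since $\sum_iR_i=0$, either $R=0$ or $y=R/|R|$. In the latter case (H2) gives
\[
|R|=\langle y,R\rangle=-\sum_i\langle y_i,x_i\rangle\le2\delta.
\]
Together with $\Psi=0$ this shows that
\begin{equation}
\label{eq:blocks}
|m\,x_{i,\gamma}-(z,1)|=s|R_i|\le2s\delta\qquad\text{for all }i,\gamma.
\end{equation}

Now let $t\ge1$. The maximum over $J$ equals the largest of the scores $|P_c|-3\mu_c$. Every $c$ with $\theta_c>0$ has the largest score, and satisfies $u_c=\theta_cP_c/|P_c|$ unless $P_c=0$. As $|P_c|\le2\mu_c$, the score of $c$ is negative if $\mu_c>0$ and zero if $\mu_c=0$.

Some $\mu_c$ is positive. For this $c$ we have $\theta_c>0$ by (F2), so the largest score is negative. Therefore all $\mu_c$ are positive, and by (F2) so are all~$\theta_c$. If $P_c\ne0$, then (F3) with $\omega=P_c/|P_c|$ gives $|P_c|=\langle\omega,P_c\rangle\le2\delta\mu_c$. Thus
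\begin{equation}
\label{eq:extra}
\Bigl|z'-\sum_v\frac{\bar f_{v,c}}{\mu_c}\,a_v\Bigr|\le2\delta\qquad\text{for all }c\in[t].
\end{equation}

\medskip
\noindent\emph{Step 4: the limit.}
Let $\delta\to0$ along a sequence on which the sets $V_{i,\gamma}$ and $V_c$ do not change and $z$ converges to a point~$z_0$. Finitely generated cones are closed, so by~\eqref{eq:blocks} the vector $(z_0,1)$ lies in the cone spanned by $\{\hat a_v:v\in V_{i,\gamma}\}$. That is, $z_0$ lies in the convex hull of each of the $m$ disjoint sets~$V_{i,\gamma}$. Hence $z_0\in C$, and so $z'\to z_0$ as well. By~\eqref{eq:extra}, $z_0$ also lies in the convex hull of each~$V_c$.
\end{proof}

\section{Consequences of the main criterion}
\label{sec:cons}

If $r$ exceeds the maximum degree, the sets given by Theorem~\ref{thm:criterion} extend to a partition of~$V$. We add the remaining vertices one at a time, each to a part that contains none of its neighbors. Lemma~\ref{lem:long} verifies (i) for $q\ge4\Delta$, and Lemma~\ref{lem:short} verifies (ii) for $sq\ge d(2\Delta+t)$. This proves the following.

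\begin{theorem}
\label{thm:numerical}
Let $\Delta\ge1$, let $q\ge4\Delta$ be a prime power, and let $r=sq+t$ with $s\ge1$ and $t\ge0$. Suppose $t=0$ or $r-t\ge d(2\Delta+t)$. Then every graph on $(r-1)(d+1)+1$ vertices with maximum degree at most $\Delta$ is an $(r,d)$-Tverberg graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a prime power $q$ with $4\Delta\le q\le5\Delta$. For $\Delta=1,\dots,6$ take $q=4,8,13,16,23,25$. For larger $\Delta$ use Nagura's theorem~\cite{nagura} that there is a prime between $x$ and $6x/5$ whenever $x\ge25$. Write $r=sq+t$ with $0\le t<q$. Then $s\ge1$ and
\[
r-t\ \ge\ 7d\Delta\ \ge\ d(2\Delta+t),
\]
so Theorem~\ref{thm:numerical} applies.
\end{proof}

Item (1) of the introduction is the case $q=b(r)$ and $t=0$. For item (2), fix $d\ge2$ and $\varepsilon>0$, and let $\Delta\le(1-\varepsilon)r/(2d)$. Take $s=1$ and let $q$ be the largest prime not exceeding~$r$. By the prime number theorem $t=r-q=o(r)$. So for large $r$ we have $q\ge d(2\Delta+t)\ge4\Delta$, as required.

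We turn to item (3). A set of colored points is \emph{rainbow} if no two of its points have the same color.

\begin{theorem}
\label{thm:colored}
Color $(r-1)(d+1)+1$ points of $\R^d$ so that each color is used at most $\ell$ times, where $\ell\ge2$. The points can be partitioned into $r$ rainbow sets with intersecting convex hulls in each of the following cases:
\begin{compactenum}[\rm(a)]
\item $r\ge(7d+5)(\ell-1)$;
\item $d\ge2$, $\ell\le(1-\varepsilon)r/d$, and $r$ is sufficiently large in terms of $d$ and $\varepsilon>0$.
\end{compactenum}
\end{theorem}

\begin{proof}
Let $G$ be the union of the cliques on the color classes. Case (a) is Theorem~\ref{thm:main}.

For (b), apply Theorem~\ref{thm:criterion} with $s=1$ and with $q$ the largest prime not exceeding~$r$. For large $r$ we have $q\ge d(\ell+2t)\ge2\ell$. So (ii) follows from the second bound in Lemma~\ref{lem:short}. A complex in (i) is a join of chessboard complexes with $q$ columns and $k_j\le\ell$ rows, where $\sum_jk_j=k$. Such a chessboard complex is $(k_j-2)$-connected for $q\ge2k_j-1$ by~\cite{blvz}. Hence the join is $(k-2)$-connected. As $r>\ell-1$, the resulting sets extend to a partition.
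\end{proof}

For example, for all large $r$ it suffices to use $d^2+d+1$ colors, as equally often as possible. The corresponding result in~\cite{bb2} allows classes of size $(b(r)+1)/2$.

\section{Stars and complete bipartite graphs}
\label{sec:neg}

The constraint given by a copy of $K_{k,r-1-k}$ lets one coordinate compute the positive part of a number. We use this to imitate a counterexample to the topological Tverberg conjecture by a point set.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Since $r$ is not a prime power, for some $d_0$ there is a continuous map $f$ from the simplex on $n=(r-1)(d_0+1)+1$ vertices to $\R^{d_0}$ under which no $r$ pairwise disjoint faces have a common image point; see~\cite{bfz}, which builds on~\cite{ozaydin,mw}, and also~\cite{gromov}. Let $F\colon\R^n_{\ge0}\to\R^{d_0+1}$ be the positively homogeneous extension of $(f,1)$.

Call a tuple $(x^1,\dots,x^r)$ of vectors in $\R^n_{\ge0}$ \emph{disjoint} if its supports are pairwise disjoint. Then $F$ has the following property:
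\begin{equation}
\tag{$*$}
\text{a disjoint tuple with } F(x^1)=\dots=F(x^r)\text{ is zero.}
\end{equation}
By compactness, every positively homogeneous map that is close enough to $F$ on the simplex has property~$(*)$ too.

\medskip
\noindent\emph{Step 1: approximation.}
For $v\in[n]$ and $x\ne0$ put
\[
F_v(x)=\frac{(2x_v-\max_ux_u)_+}{\sum_{v'}(2x_{v'}-\max_ux_u)_+}\,F(x),
\]
and let $F_v(0)=0$. These maps are continuous and positively homogeneous, and their sum is~$F$. Define $T_v\colon\R^n_{\ge0}\to\R^n_{\ge0}$ by
\[
T_v(x)_u=\min\{x_u,2x_v\}=x_u-(x_u-2x_v)_+.
\]
Then $F_v=F_v\circ T_v$. Indeed, $T_v(x)=x$ if $\max_ux_u\le2x_v$, and otherwise both sides vanish.

Consider the functions obtained from the coordinates by repeatedly taking linear combinations and positive parts. By the lattice form of the Stone--Weierstrass theorem, they are dense among the continuous functions on the simplex. Approximate each $F_v$ by a map $P_v$ whose components are such functions. If the approximations are good enough, then $P=\sum_vP_v\circ T_v$ has property~$(*)$.

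List the functions $\varphi_1,\dots,\varphi_M$ whose positive parts are taken in evaluating $P$, in the order in which they are needed. There are linear maps $\ell_1,\dots,\ell_M,\ell_*$ with
\[
\varphi_j=\ell_j\bigl(x,(\varphi_1)_+,\dots,(\varphi_{j-1})_+\bigr),\qquad
P=\ell_*\bigl(x,(\varphi_1)_+,\dots,(\varphi_M)_+\bigr).
\]
Each $\varphi_j$ either has the form $x_u-2x_v$, or is a positively homogeneous function of some $T_v(x)$ and so vanishes when $x_v=0$. In both cases, for a disjoint tuple,
\begin{equation}
\label{eq:sparse}
\text{at most one of }\varphi_j(x^1),\dots,\varphi_j(x^r)\text{ is positive and at most one is negative.}
\end{equation}

\medskip
\noindent\emph{Step 2: the point set.}
Let $V$ be the disjoint union of $[n]$, a set $W$ of size $r-1$, and, for each $j\in[M]$, sets $A_j$ and $B_j$ of sizes $k$ and $r-1-k$. The edges of $G$ join all of $A_j$ to all of $B_j$, for each~$j$.

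For $\lambda\in\R^V$ let $x$ be its restriction to $[n]$, and let $\alpha_j$ and $\beta_j$ be its sums over $A_j$ and~$B_j$. With $d=M+d_0+1$, define a linear map $\Lambda\colon\R^V\to\R^d$ by
\[
\Lambda(\lambda)=\Bigl(\bigl(\alpha_j-\beta_j-\ell_j(x,\alpha_1,\dots,\alpha_{j-1})\bigr)_{j\in[M]},\ \ell_*(x,\alpha_1,\dots,\alpha_M)\Bigr).
\]
Place each vertex at the image of its standard basis vector. The number of vertices is $n+(M+1)(r-1)=(r-1)(d+1)+1$.

Suppose there are probability vectors $\lambda^1,\dots,\lambda^r\in\R^V$ with disjoint independent supports and equal images under~$\Lambda$. We show by induction on $j$ that
\[
\alpha^c_j=\varphi_j(x^c)_+\quad\text{and}\quad\beta^c_j=(-\varphi_j(x^c))_+\qquad\text{for all }c\in[r].
\]
By the induction hypothesis, the $j$th coordinate of $\Lambda$ gives $\alpha_j^c-\beta_j^c=\varphi_j(x^c)+\kappa$, with $\kappa$ independent of~$c$. If $\kappa>0$, then by~\eqref{eq:sparse} at least $r-1$ of the $\alpha^c_j$ are positive. This is impossible, because $|A_j|\le r-2$. In the same way $|B_j|\le r-2$ rules out $\kappa<0$. So $\kappa=0$. Independence gives $\alpha^c_j\beta^c_j=0$, which completes the induction.

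The last coordinates of $\Lambda$ now say that $P(x^1)=\dots=P(x^r)$. By~$(*)$ all $x^c$ vanish, and hence so do all $\alpha^c_j$ and~$\beta^c_j$. So the $r$ disjoint nonempty supports lie in $W$, which has only $r-1$ elements. This is a contradiction.

To pass from $d$ to $d+1$, put the configuration at height zero and add $r-1$ isolated vertices at height one. In a Tverberg partition some part avoids the new vertices. So the common point has height zero, and we would get a Tverberg partition of the old configuration.
\end{proof}

\begin{remark}
The case $k=1$ and Hell's theorem~\cite[Theorem~3]{hell} together show that, for $r\ge3$, disjoint unions of stars with at most $r-2$ leaves are Tverberg graphs in all dimensions exactly when $r$ is a prime power. Since $K_{k,r-1-k}\subseteq K_{r-1}$, the theorem of~\cite{bmz} also fails for point sets whenever $r$ is not a prime power. Sober\'on~\cite{soberon} showed that it fails for $r=4$.
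\end{remark}

\section{Concluding remark}
\label{sec:rem}

\begin{remark}
The dimension enters our degree bound only through condition (ii). A halfspace that meets $C$ may contain only about $r$ of the points, while each extra color needs connectivity about $d$ inside it. It remains open whether there is an absolute constant $K$ such that $r\ge K\Delta$ suffices for all $r$ and~$d$. By Theorems~\ref{thm:main} and~\ref{thm:numerical}, a counterexample would need both $b(r)<4\Delta$ and $7d+5>r/\Delta$.
\end{remark}

\end{document}
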